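# Uniformly valid inference about volatility: An optional stopping approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals for functionals of volatility are built from a stable central limit theorem and a consistent estimator of the asymptotic variance. We show that this recipe is not uniformly valid, and we determine what can be achieved instead. The results cover frictionless prices and prices with Gaussian microstructure noise. For integrated variance and a wide class of other functionals, every asymptotically exact interval that shrinks at the optimal rate undercovers once volatility may respond, however weakly, to past returns. The response can be chosen so that no test detects it. For an arbitrary prescribed length, we derive the exact best uniform coverage among all intervals. If the length is a function of the standard error, this is the value of an optional stopping problem for Brownian motion. Consequently, an interval whose length is a fixed multiple of the efficient standard error has uniform coverage zero, whatever its center, and an iterated logarithm factor is necessary and sufficient. We construct explicit intervals that are uniformly valid. For realized variance, a version holds in finite samples, for every continuous local martingale and endogenous sampling times.

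## 1. Introduction

Volatility measured from intraday prices is used in forecasting, in risk management and in tests of asset pricing models. These measurements carry sizable sampling errors, so they are usually reported with a confidence interval.

The theory behind such intervals has a common structure. One first proves that the estimation error converges stably to a mixed normal law. This is known for realized variance and its relatives (Barndorff-Nielsen and Shephard, 2002; Jacod and Protter, 2012) and for noise-robust estimators (e.g., Jacod, Li, Mykland, Podolskij and Vetter, 2009). The smallest attainable variances are known as well (Gloter and Jacod, 2001; Reiß, 2011; Clément, Delattre and Gloter, 2013; Jacod and Rosenbaum, 2013). One then estimates the conditional variance and applies a normal critical value.

Much effort has gone into making the second step robust. Gonçalves and Meddahi (2009) use the bootstrap, Kalnina (2011) uses subsampling, and Mykland and Zhang (2017) compare adjacent estimators. Our starting point is Christensen, Podolskij, Thamrongrat and Veliyev (2017), henceforth CPTV. Their subsampler requires no formula for the variance, and it works with and without noise. The aim of this line of work is an interval that can be trusted without knowledge of the process that generated the data.

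The available guarantees, however, hold that process fixed as the sampling frequency grows. This is also true of higher-order expansions (e.g., Podolskij, Veliyev and Yoshida, 2017). Da and Xiu (2021) obtain uniformity over the size and memory of the noise. We are not aware of a theory that is uniform over the dynamics of volatility. The distinction matters, because mixed normality says that volatility does not respond to the estimation error. In a GARCH model, volatility is updated with the gap between the squared return and the current variance, and the sum of these gaps is the error of realized variance.

In this paper, we develop such a theory for It&ocirc; semimartingales with bounded coefficients. There are four contributions.

First, we prove that asymptotic exactness and uniform validity are incompatible at the optimal rate. This applies to every estimator and every method of choosing critical values. The failure occurs in models that are asymptotically indistinguishable from a log-normal stochastic volatility model.

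Second, and this is the main result, we find the best uniform coverage attainable with a prescribed length. The length may be any continuous functional of the volatility path. The formula is exact, and it places no regularity condition on the competing intervals.

Third, when the length depends only on the standard error, we show that the problem is one of sequential analysis. Up to a factor of two in the error probability, the feasible lengths are the boundaries that a Brownian motion is unlikely ever to cross. This yields both a sharp impossibility result and a simple repair.

Fourth, we give a finite sample version of the repaired interval for realized variance.

Several ideas come from other fields. It is classical that a martingale with a random limiting variance need not be mixed normal (Hall and Heyde, 1980). The phenomenon has been studied for adaptive experiments with a fixed, finite-dimensional parameter by Zhang, Janson and Murphy (2020), Khamaru et al. (2021) and Hirano and Porter (2023). Mixture boundaries and their iterated logarithm cost go back to Farrell (1964) and Robbins (1970); see also de la Peña, Klass and Lai (2004) and Howard, Ramdas, McAuliffe and Sekhon (2021). Andrews and Guggenberger (2010) show, for different reasons, that subsampling can fail uniformly. Our lower bounds adapt the almost everywhere convolution theorem of Hájek and Le Cam (van der Vaart, 1998, Chapter 8).

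Section 2 describes the setting and an estimator. Section 3 states the results, and Section 4 concludes. All proofs are in the Appendix.

## 2. Theoretical framework

A *model* is a filtered probability space with a three-dimensional Brownian motion $\mathbf W=(W^1,W^2,W^3)'$, a log-price $X$ and a spot variance $c=\sigma^2=e^{x}$, where
$$
X_t=\int_0^t a_u\,du+\int_0^t\sigma_u\,dW^1_u,\qquad x_t=x_0+\int_0^t\tilde a_u\,du+\int_0^t\tilde\sigma_u'\,d\mathbf W_u,\qquad t\in[0,1].
$$
The coefficients are progressively measurable. We observe
$$
Y_i=X_{i/n}+\omega\epsilon_i,\qquad \epsilon_i=\sqrt n\,\big(W^2_{i/n}-W^2_{(i-1)/n}\big),\qquad i=1,\dots,n .
$$
The noise level $\omega\ge0$ is known, and $\omega=0$ is the frictionless case. The noise is i.i.d. Gaussian. Since it is adapted, volatility may respond to past observed prices.

**Assumption (B$_A$):** *The variables $|x_0|$, $|a_t|$, $|\tilde a_t|$ and $|\tilde\sigma_t|$ are bounded by $A$, and*
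$$
\|a_t-a_u\|_{L^4}+\|\tilde\sigma_t-\tilde\sigma_u\|_{L^4}\le A|t-u|^{1/2}.
$$

We write $\mathcal P(A)$ for the class of models that satisfy this assumption. It is a quantitative form of the usual condition that volatility is a continuous Itô semimartingale, and it allows for leverage.

A *reference model* $P^0$ has $a=0$ and $x=x_0+\gamma W^3$, with $x_0$ bounded and $\gamma>0$ constant. This is the log-normal stochastic volatility model without leverage.

### 2.1. Volatility functionals and confidence intervals

The object of interest is
$$
V=\int_0^1 g(c_t)\,dt .
$$

**Assumption (G):** *$g\in C^3(0,\infty)$, $g'>0$, and $g$ and its first three derivatives are bounded by $C(c^C+c^{-C})$ for some $C$.*

This assumption is maintained throughout. It covers integrated variance, quarticity and the limits of the pure and pre-averaged bipower variations in CPTV. We set
$$
(\lambda,\,v(c))=\begin{cases}(n,\ 2c^2), & \omega=0,\\ (\sqrt n,\ 8\omega c^{3/2}), & \omega>0,\end{cases}
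\qquad s(c)=g'(c)^2v(c),\qquad \Sigma=\int_0^1 s(c_t)\,dt .
$$
Then $\sqrt{\Sigma/\lambda}$ is the efficient standard error. Some results require that $s$ is unbounded, or that its range is $(0,\infty)$. Both properties hold for $g(c)=c^p$ with $p>0$, except when $p=1/4$ and $\omega>0$.

A *confidence interval* is a sequence
$$
C_n=\big[T_n-L_n/\sqrt\lambda,\ T_n+L_n/\sqrt\lambda\big],
$$
where $T_n$ and $L_n\geq0$ are measurable functions of the data and, possibly, of a random number drawn independently of the model. Its *uniform coverage* is
$$
\mathrm{UC}(C)=\inf_{A>0}\ \liminf_{n\to\infty}\ \inf_{P\in\mathcal P(A)}P(V\in C_n).
$$
Note that $A$ is fixed before $n$ grows. Uniformity is therefore required only over bounded classes.

We say that a sequence of models $P_n$ *mimics* a model $P$ if two conditions hold. The path $x$ has the same law under every $P_n$ as under $P$. Moreover, the total variation distance between the laws of $(Y_1,\dots,Y_n)$ under $P_n$ and $P$ tends to zero. No test can then tell $P_n$ from $P$.

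### 2.2. An estimator and its limit laws

We need one estimator whose behavior is known along arbitrary sequences of models. Ours combines the spectral statistics of Reiß (2011) and Altmeyer and Bibinger (2015) with a second-order bias correction. Related corrections appear in Jacod and Rosenbaum (2013) and Chen (2018).

Let $R=\lfloor n\lambda^{-4/5}\rfloor$, $h=R/n$, $N=\lfloor n/R\rfloor$ and $t_k=kh$. For $0\le k<N$ and $1\le j<R$, define
$$
S_{kj}=\sqrt{\frac{2n}{R}}\sum_{r=1}^{R-1}\sin\Big(\frac{\pi jr}{R}\Big)\big(Y_{kR+r+1}-Y_{kR+r}\big),\qquad \nu_j=4n\omega^2\sin^2\Big(\frac{\pi j}{2R}\Big),
$$
$$
U_k(y)=\sum_{j}\mu_j(y)\big(S_{kj}^2-\nu_j\big),\qquad \mu_j(y)=\frac{(y+\nu_j)^{-2}}{\sum_{l}(y+\nu_l)^{-2}} .
$$
Without noise, $U_k$ is a local realized variance. Let $m=\lceil\lambda^{1/5}\rceil$ and $\ell_n=\exp\{(\log n)^{2/3}\}$. For $k>m$, let $\hat c_k$ be the average of $U_{k-m-1}(1),\dots,U_{k-2}(1)$, truncated to $[1/\ell_n,\ell_n]$. We set
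$$
\hat V_n=h\sum_{k=m+1}^{N-1}\Big\{g(\hat c_k)+\Big[g'(\hat c_k)+\tfrac12g''(\hat c_k)\big(U_{k-1}(1)-\hat c_k\big)\Big]\big(U_k(\hat c_k)-\hat c_k\big)\Big\}.
$$
Finally, $\hat x$ is the linear interpolation of the points $(t_k,\log\hat c_k)$, extended as a constant at both ends, and $\hat\Sigma_n=\int_0^1s(e^{\hat x_t})\,dt$.

A *scenario* is a filtered probability space with a Brownian motion $B$ and a continuous adapted process $x$ such that $x_0$ is bounded. With it we associate
$$
M=\int_0^1\sqrt{s(e^{x_t})}\,dB_t .
$$

**Proposition 2.1.** *Let $P_n\in\mathcal P(A)$ for a fixed $A$. Then $\sup_t|\hat x_t-x_t|\to0$ in $P_n$-probability. Moreover, every subsequence has a further subsequence along which $\big(x,\sqrt\lambda(\hat V_n-V)\big)$ converges in law to the pair $(x,M)$ of some scenario.*

**Proof.** See Appendix.

The mixed normal limit of the standard theory is the scenario in which $x$ and $B$ are independent. In general, $x$ may depend on the past of $B$.

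## 3. Uniform inference about $V$

An example shows that dependent scenarios arise naturally. Suppose there is no drift or noise. Let the spot variance equal $c_i$ during the $i$th sampling interval, and let it follow the exponentially weighted moving average
$$
c_{i+1}=(1-\kappa_n)c_i+\kappa_n\,n(\Delta_i^nX)^2,\qquad \kappa_n=\gamma/\sqrt{2n},
$$
where $\Delta^n_iX=X_{i/n}-X_{(i-1)/n}$. This is an integrated GARCH model with the scaling of Nelson (1990). Write $RV=\sum_i(\Delta_i^nX)^2$ and $IV=\int_0^1c_t\,dt$. Summing the recursion gives
$$
RV-IV=\frac{c_{n+1}-c_1}{n\kappa_n}.
$$
The estimation error is thus a function of the volatility path. With $z_i$ i.i.d. standard normal, $\log(c_{n+1}/c_1)=\sum_i\log\{1+\kappa_n(z_i^2-1)\}$ converges in law to $N(-\gamma^2/2,\gamma^2)$. Hence
$$
P(RV>IV)\to\Phi(-\gamma/2)<1/2,
$$
and no studentization can make the error of $RV$ standard normal.

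This model is not in $\mathcal P(A)$, and GARCH models are in general not statistically equivalent to their diffusion limits (Wang, 2002). One might therefore hope to exclude the problem by assumption, or to test for it. We show next that neither works.

### 3.1. Exact intervals undercover

**Theorem 3.1.** *Assume that $s$ is unbounded. Let $C_n$ be a confidence interval such that, in some reference model $P^0$, $L_n=O_p(1)$ and $P^0(V\in C_n)\to1-\alpha\in(0,1)$. Then, for every $\eta>0$, there are models $P_n$ that mimic $P^0$, whose coefficients differ from those of $P^0$ only by a volatility drift with $|\tilde a|\le\eta$, and for which*
$$
\liminf_{n\to\infty}P_n(V\in C_n)<1-\alpha .
$$

**Proof.** See Appendix.

The theorem applies to plug-in, bootstrap and subsampling intervals alike, including those of CPTV for the usual powers. It also rules out any estimator with a standard error of the optimal order whose $t$-statistic is uniformly asymptotically normal.

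The fault does not lie with variance estimation. The models $P_n$ have bounded densities with respect to $P^0$, so every variance estimator that is consistent under $P^0$ remains consistent.

### 3.2. The best attainable coverage

A uniformly valid interval must be conservative in the reference model. We now determine by how much.

A *profile* is a continuous map $w:C[0,1]\to(0,\infty)$. An interval *has profile $w$* in a given model if $L_n\le w(x)+o_p(1)$ in that model. For example, the efficient 95% interval has profile $1.96\sqrt\Sigma$.

In a scenario, let
$$
\mathcal Q(x,r)=\sup_{u\in\mathbb R}P\big(|M-u|\le r\mid x\big)
$$
be the concentration function of the conditional law of $M$ given the whole path $x$. We define
$$
\Gamma(w)=\inf_{\text{scenarios}}E\big[\mathcal Q\big(x,w(x)\big)\big].
$$

**Theorem 3.2.** *For every profile $w$,*
$$
\max\big\{\mathrm{UC}(C):\ C\text{ has profile }w\text{ in every model of }\textstyle\bigcup_A\mathcal P(A)\big\}=\Gamma(w).
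$$
*Moreover, for any $\varepsilon,\gamma>0$ there exist $A$ and models $P^\circ,P_1,P_2,\ldots\in\mathcal P(A)$, all with $a=0$ and $\tilde\sigma=(0,0,\gamma)'$, such that:*

(i) *under $P^\circ$, volatility is independent of $(W^1,W^2)$;*

(ii) *the sequence $P_n$ mimics $P^\circ$;*

(iii) *$\limsup_nP_n(V\in C_n)\le\Gamma(w)+\varepsilon$ for every interval that has profile $w$ under $P^\circ$.*

**Proof.** See Appendix.

The number $\Gamma(w)$ is the value of a game. The market watches the estimation error accumulate and steers volatility accordingly. The statistician then sees the volatility path and may use it to recenter the interval. The theorem says that nothing else in the data helps in the worst case. The maximum is attained by shifting $\hat V_n$ by a randomly selected function of $\hat x$.

By (ii), a preliminary test for feedback cannot improve the bound. By (iii), a single sequence of models is nearly least favorable for all intervals at once.

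### 3.3. Intervals based on the standard error

The game simplifies when $w=b(\Sigma)$ for a continuous function $b:(0,\infty)\to(0,\infty)$. For a Brownian motion $B$ on $[0,\infty)$, let
$$
\alpha(b)=P\big(|B_t|>b(t)\text{ for some }t>0\big).
$$

**Theorem 3.3.** *Assume that $s$ has range $(0,\infty)$, and let $w=b(\Sigma)$.*

(i) *It holds that*
$$
\Gamma(w)=\inf_\tau E\Big[\sup_{u\in\mathbb R}P\big(|B_\tau-u|\le b(\tau)\mid\tau\big)\Big],
$$
*where $\tau$ ranges over the positive, finite stopping times of any filtration in which $B$ is a Brownian motion. The bound $\mathrm{UC}(C)\le\Gamma(w)$ holds as soon as $C$ has profile $w$ in one reference model.*

(ii) *$\alpha(b)/2\le1-\Gamma(w)\le\alpha(b)$.*

(iii) *If $b(t)=\kappa\sqrt t$ for a constant $\kappa$, then $\Gamma(w)=0$.*

(iv) *The interval $\hat V_n\pm b(\hat\Sigma_n)/\sqrt\lambda$ has uniform coverage at least $P(|B_t|<b(t)\text{ for all }t>0)$.*

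**Proof.** See Appendix.

The sample size and the horizon are fixed, yet the problem is one of optional stopping. The reason is that $\Sigma$ acts as a clock, which the market can nearly halt by letting volatility fall.

Part (iii) shows that no fixed critical value suffices. It covers all efficient intervals, with or without noise. It also covers the frictionless intervals for pure bipower variation in CPTV, whose asymptotic variance is a constant multiple of $\Sigma$. The value zero is approached as $A$ grows, and it is not a statement about a fixed $A$.

Part (ii) gives the sharp growth of the length. Uniform coverage above $1/2$ forces $\alpha(b)<1$. By the law of the iterated logarithm, this implies
$$
\limsup\frac{b(t)}{\sqrt{2t\log|\log t|}}\ge1\qquad\text{both as }t\to0\text{ and as }t\to\infty .
$$
Conversely, let this ratio decrease to one slowly enough at both ends, and make $b$ large on the remaining compact set. By the same law, the probability in (iv) is then as close to one as desired.

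A convenient choice is the boundary of Robbins (1970),
$$
b_q(t)=\sqrt{(t+q)\log\frac{t+q}{q\alpha^2}},\qquad q>0. \tag{3.1}
$$
The process $\sqrt{q/(t+q)}\,\exp\{B_t^2/(2(t+q))\}$ is a positive martingale starting at one, and it reaches $1/\alpha$ exactly when $|B_t|$ reaches $b_q(t)$. By (iv), $\hat V_n\pm b_q(\hat\Sigma_n)/\sqrt\lambda$ has uniform coverage at least $1-\alpha$. For $\alpha=0.05$ and $q\le\Sigma\le1000q$, the implied critical value lies between 3.03 and 3.66, in place of 1.96.

### 3.4. Finite samples

For frictionless integrated variance, the interval based on (3.1) has a counterpart that needs no asymptotics.

Let $X$ be any continuous local martingale, sampled at stopping times $0=\tau_0\le\dots\le\tau_n=1$, with increments $\Delta_iX$. Set $IV=\langle X\rangle_1$ and
$$
RV=\sum_i(\Delta_iX)^2,\qquad \tilde\Sigma=\frac{2n}{3}\sum_i(\Delta_iX)^4,\qquad \varrho=\max_i\sup_{\tau_{i-1}\le t\le\tau_i}|X_t-X_{\tau_{i-1}}| .
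$$
For $q>0$ and $\delta\in(0,1]$, let $\phi_q$ be the $N(0,1/q)$ density and define
$$
\mathcal E(y)=\int 1_{\{-4u\sqrt n\varrho^2\le\delta\}}\exp\Big\{uy-\tfrac12(1+\delta)u^2\tilde\Sigma\Big\}\phi_q(u)\,du .
$$

**Theorem 3.4.** *For every $n$ and $u\ge0$,*
$$
E\exp\Big\{u\sqrt n\,(RV-IV)-\tfrac12u^2\tilde\Sigma\Big\}\le1. \tag{3.2}
$$
*Moreover, the set $\{z:\mathcal E(\sqrt n(RV-z))<1/\alpha\}$ is an interval that contains $IV$ with probability at least $1-\alpha$.*

**Proof.** See Appendix.

The theorem covers the GARCH example, rough or discontinuous volatility, and endogenous sampling. Inequality (3.2) involves only the usual variance estimator, with no inflation. The two-sided interval also needs $\varrho$, which is available from interval highs and lows. Replacing $\varrho$ by a constant $\bar\varrho$ costs at most $P(\varrho>\bar\varrho)$ in coverage.

With equidistant sampling in a model of $\mathcal P(A)$ and $\delta=n^{-1/4}$, the convex function $\mathcal E(y)$ converges in probability to $\sqrt{q/(\Sigma+q)}\exp\{y^2/(2(\Sigma+q))\}$. The interval is then $RV\pm b_q(\Sigma)/\sqrt n$ to first order.

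## 4. Conclusion

Stable convergence and a consistent variance estimator justify a confidence interval in each fixed model. They do not justify it uniformly, because volatility can respond to the estimation error in ways that leave no detectable trace in the data. We have found the exact trade-off between length and uniform coverage, and shown that replacing the normal critical value by a Brownian boundary restores validity.

Some questions remain. The interval that attains $\Gamma(w)$ is randomized and comes from a minimax argument, while the explicit intervals are optimal only up to the factor of two in Theorem 3.3(ii). Our constructions assume continuous prices and Gaussian noise of known variance. We have not computed the best coverage for a known bound $A$, and we report no simulations or empirical work.

## A. Appendix of proofs

We use two elementary facts about the concentration function $r\mapsto\sup_u\mu([u-r,u+r])$ of a probability measure $\mu$. It is right-continuous. Its value at $r$ is also the limit, as $\delta\downarrow0$, of the supremum over rational $u$ with radius $r+\delta$. In particular, $\mathcal Q$ is measurable.

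### A.1. Proof of Proposition 2.1

All estimates are uniform over $\mathcal P(A)$ and over blocks. We write $\|\cdot\|_q$ for the $L^q$ norm, with $q\ge2$ arbitrary, and $\lesssim$ for an inequality up to a factor $n^{o(1)}$. Powers of $\ell_n$ are such factors. Set $K=\lambda h\sim\lambda^{1/5}$.

The variable $\sup_t|x_t|$ has Gaussian tails. Hence $\sup c$ and $\sup1/c$ have bounded moments of all orders, and $c$ leaves $[1/\ell_n,\ell_n]$ with probability $O(n^{-q})$ for every $q$. The oscillation of $c$ over an interval of length $\delta$ is $O(\delta^{1/2})$ in $L^q$.

*Step 1: The weights.* Comparing a monotone sum with its integral gives, for any $R\geq 2$,
$$
\sum_{j=1}^{R-1}(y+\nu_j)^{-2}=R\,\frac{y+2n\omega^2}{\{y(y+4n\omega^2)\}^{3/2}}+O(y^{-2}). \tag{A.1}
$$
For $y\in[1/\ell_n,\ell_n]$, the sum is therefore $2K/v(y)$ up to a relative error $\lesssim1/K$. The weights $\mu_j=\mu_j(y)$ are nonincreasing in $j$, and
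$$
\mu_1+\sum_j\mu_j^2(1+\nu_j)^2\lesssim1/K. \tag{A.2}
$$

*Step 2: One block.* Let $y\in[1/\ell_n,\ell_n]$ be $\mathcal F_{t_k}$-measurable. Integrals in this step are over $(t_k,t_{k+1}]$. Summation by parts gives
$$
S_{kj}=S^0_j+\int\Phi_ja\,dt,\qquad S^0_j=\int\Phi_j\sigma\,dW^1+\sqrt{\nu_j}\int\Psi_j\,dW^2 .
$$
On the $r$th sampling interval of the block, $0\le r<R$, we have $\Phi_j=\sqrt{2/h}\,\sin(\pi jr/R)$ and $\Psi_j=-\sqrt{2/h}\,\cos(\pi j(r+\frac12)/R)$. Both systems are orthonormal.

With $\bar c_k=h^{-1}\int c\,dt$, write $U_k(y)=\bar c_k+\xi_k(y)+\rho_k(y)$, where
$$
\xi_k(y)=\sum_j\mu_j\Big\{(S_j^0)^2-\int\Phi_j^2c\,dt-\nu_j\Big\}+2a_{t_k}\sum_j\mu_jS_j^0\int\Phi_j\,dt,
$$
$$
\rho_k(y)=\int\Big(\sum_j\mu_j\Phi_j^2-\frac1h\Big)(c-c_{t_k})\,dt+2\sum_j\mu_jS^0_j\int\Phi_j(a-a_{t_k})\,dt+\sum_j\mu_j\Big(\int\Phi_ja\,dt\Big)^2 .
$$
Then $E[\xi_k(y)\mid\mathcal F_{t_k}]=0$. Let $\xi_k^\circ(y)$ be the first sum in $\xi_k(y)$ with $\sigma$ frozen at $\sigma_{t_k}$. Given $\mathcal F_{t_k}$, it is a centered, even function of the Brownian increments, with variance $2\sum_j\mu_j^2(c_{t_k}+\nu_j)^2$.

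By Itô's formula, the first sum in $\xi_k(y)$ consists of double stochastic integrals. The squared $L^2$ norms of their kernels are bounded by (A.2). We apply the Burkholder and Minkowski inequalities twice, conditionally on $\mathcal F_{t_k}$. For the second sum we use the Cauchy–Schwarz and Bessel inequalities. This yields
$$
\|\xi_k(y)\|_q\lesssim K^{-1/2},\qquad\|\xi_k(y)-\xi_k^\circ(y)\|_q\lesssim(h/K)^{1/2}=\lambda^{-1/2}. \tag{A.3}
$$

On the $r$th sampling interval, $h\sum_j\mu_j\Phi_j^2-1=-\sum_j\mu_j\cos(2\pi jr/R)$. By Abel summation, its modulus is at most $\min\{1,\mu_1/|\sin(\pi r/R)|\}$, whose average over $r$ is $\lesssim1/K$. The first term of $\rho_k(y)$ is thus $\lesssim h^{1/2}/K$ in $L^q$. By Bessel's inequality, the second is $\lesssim hK^{-1/2}$ in $L^2$ and $\lesssim\lambda^{-1/2}$ in $L^q$, and the third is $\lesssim h/K$. Hence
$$
\|\rho_k(y)\|_2\lesssim\lambda^{-3/5},\qquad\|\rho_k(y)\|_q\lesssim\lambda^{-1/2}. \tag{A.4}
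$$

*Step 3: The pilot.* The variable $\hat c_k$ is $\mathcal F_{t_{k-1}}$-measurable. Burkholder's inequality, (A.3) and (A.4) give
$$
\|\hat c_k-c_{t_k}\|_q\lesssim(mK)^{-1/2}+\lambda^{-1/2}+(mh)^{1/2}\lesssim\lambda^{-1/5}. \tag{A.5}
$$
A union bound with large $q$ shows that $\sup_t|\hat x_t-x_t|\to0$ in probability.

*Step 4: The expansion.* Let $\gamma_k$ be the square bracket in the definition of $\hat V_n$. It is $\mathcal F_{t_k}$-measurable, and $\|\gamma_k-g'(c_{t_k})\|_q\lesssim K^{-1/2}$. By Taylor's theorem and (A.5), the $k$th summand of $\hat V_n$ equals
$$
g(\bar c_k)+\gamma_k\xi_k(\hat c_k)+\gamma_k\rho_k(\hat c_k)+\tfrac12g''(\hat c_k)\big(U_{k-1}(1)-\bar c_k\big)(\bar c_k-\hat c_k),
$$
up to an error $\lesssim\lambda^{-3/5}$ in $L^1$. We treat the four terms in turn.

The sum $h\sum_kg(\bar c_k)$ differs from $V$ by $\lesssim mh\lesssim\lambda^{-3/5}$ in $L^1$. In the second term, replacing $\gamma_k$ by $g'(c_{t_k})$ changes $\hat V_n$ by a martingale sum with $L^2$ norm $\lesssim h^{1/2}/K\lesssim\lambda^{-3/5}$. The third term is $\lesssim\lambda^{-3/5}$ in $L^1$ by (A.4).

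For the last term, $\|U_{k-1}(1)-\bar c_k-\xi^\circ_{k-1}(1)\|_q\lesssim h^{1/2}$. Assumption (B$_A$) also gives $\|\bar c_k-c_{t_{k-1}}-\eta_k\|_2=O(h)$, where
$$
\eta_k=c_{t_{k-1}}\tilde\sigma_{t_{k-1}}'\,h^{-1}\int_{t_k}^{t_{k+1}}(\mathbf W_t-\mathbf W_{t_{k-1}})\,dt .
$$
Up to an error $\lesssim\lambda^{-3/5}$ in $L^1$, the last term is therefore
$$
\tfrac12g''(\hat c_k)\,\xi^\circ_{k-1}(1)\,(c_{t_{k-1}}-\hat c_k+\eta_k).
$$
This variable is $\mathcal F_{t_{k+1}}$-measurable and is $\lesssim\lambda^{-3/10}$ in $L^2$. It is centered given $\mathcal F_{t_{k-1}}$, because $\xi^\circ_{k-1}(1)$ is centered and even in the Brownian increments, while $\eta_k$ is odd. Its total contribution to $\hat V_n$ is $\lesssim h^{1/2}\lambda^{-3/10}\lesssim\lambda^{-7/10}$.

We conclude that $\sqrt\lambda(\hat V_n-V)=M^n_1+o_p(1)$, where
$$
M^n_t=\sum_{k>m,\ t_{k+1}\le t}\zeta_k,\qquad\zeta_k=\sqrt\lambda\,h\,g'(c_{t_k})\,\xi_k(\hat c_k).
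$$

*Step 5: The limit.* By Step 1, (A.3) and (A.5),
$$
\big\|K\,E[\xi_k(\hat c_k)^2\mid\mathcal F_{t_k}]-v(c_{t_k})\big\|_q\lesssim\lambda^{-1/5}.
$$
Hence the predictable variation of $M^n$ differs from $\int_0^ts(c_u)\,du$ by a process whose supremum vanishes in $L^2$. Also, $\sum_kE\zeta_k^4\lesssim h$. It follows that $M^n$ is bounded in $L^4$ and that its jumps vanish. A sequence of square-integrable martingales starting at zero is tight if its predictable variations are $C$-tight (Jacod and Shiryaev, 2003, Theorem VI.4.13). So $(x,M^n)$ is tight, with continuous limits.

Choose constants such that every model in $\mathcal P(A)$ satisfies, for all $t$, $u$ and integers $q$,
$$
|x_0|\le A,\qquad E|x_t-x_u|^4\le C_A|t-u|^2,\qquad E\,e^{q\sup|x|}\le C_{A,q}.
$$
Let $\mathcal K_A$ be the set of laws of continuous pairs $(x,M_\cdot)$ that obey these bounds, have $M_0=0$, and make $M_t$ and $M_t^2-\int_0^ts(e^{x_u})\,du$ martingales in the filtration of the pair.

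The set $\mathcal K_A$ is convex, and it is tight by Kolmogorov's criterion. The moment bounds give uniform integrability, so the martingale properties pass to weak limits. Thus $\mathcal K_A$ is compact. For the same reason, it contains all limit points of $(x,M^n)$. By Lévy's theorem, each of its elements is a scenario with $B=\int s(e^x)^{-1/2}dM$. ∎

### A.2. A convolution lemma

We work in a reference model $P^0$. Fix an integer $J$. For $j=1,\dots,J$, let $e_j\not\equiv0$ be smooth, with values in $[0,1]$ and compact support in $((j-1)/J,j/J)$. Define
$$
I_j=\int\frac{c^2e_j^2}{v(c)}\,dt,\qquad k_j=\int g'(c)\,c\,e_j\,dt,\qquad d_j=\frac{k_j}{\sqrt{I_j}}>0 .
$$

**Lemma A.1.** *For large $n$, there are $\mathcal F_{j/J}$-measurable variables $\beta^n_j$, $j\le J$, which are i.i.d. standard normal and independent of $x$, and which have the following properties.*

(a) *Let $T_n$ and $\psi_n$ be possibly randomized statistics, with $\psi_n$ in a compact metric space. Regard $Z_n=\sqrt\lambda(T_n-V)$ as an element of the compact space $\mathbb R\cup\{\infty\}$. Every limit point $(x,\beta,Z,\psi)$ in law of the tight sequence $(x,\beta^n,Z_n,\psi_n)$ satisfies*
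$$
Z=\sum_jd_j\beta_j+Z',\qquad\text{with }\beta\text{ independent of }(x,Z',\psi).
$$

(b) *Let $D\ge0$ be Borel with $E\,D(x,\beta)=1$. The convergence in (a) persists if the laws are reweighted by $D(x,\beta^n)$ and the limit by $D(x,\beta)$.*

(c) *The total variation distance between the laws of the data under $D(x,\beta^n)\cdot P^0$ and under $E[D(x,\beta)\mid x]\cdot P^0$ tends to zero.*

**Proof.** *Step 1: Local asymptotic normality.* Condition on $x$, and let $n_j=\lfloor nj/J\rfloor$. We add $\epsilon_{n_1},\dots,\epsilon_{n_J}$ to the data and remove the noise from the corresponding prices. The return vectors $r_j$ over the index sets $(n_{j-1},n_j]$ are then independent of each other and of the revealed noise.

The vector $\sqrt n\,r_j$ is centered Gaussian with covariance $\Omega=\Lambda(c)+n\omega^2\mathsf T$. Here $\Lambda(f)$ is the diagonal matrix of the averages of $f$ over the sampling intervals. The matrix $\mathsf T$ is tridiagonal, with diagonal $(1,2,\dots,2,1)$ and off-diagonal entries $-1$. If it has size $R$, then $n\omega^2\mathsf T$ has eigenvalues $0,\nu_1,\dots,\nu_{R-1}$. Hence $\Omega^{-1}$ has bounded operator norm, and $\|\Omega^{-1}\|_{HS}^2=O(\lambda)$ by (A.1). We claim that
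$$
\frac1{2\lambda}\operatorname{tr}\big(\Omega^{-1}\Lambda(ce_j)\Omega^{-1}\Lambda(ce_j)\big)\to I_j. \tag{A.6}
$$
By the resolvent identity, changing $c$ and $ce_j$ by $\eta$ in the supremum norm changes the left side by $O(\eta)$, uniformly in $n$. We may therefore assume that both are step functions. Moving their jumps to the grid and cutting $\mathsf T$ there changes $\Omega^{-1}$ and $\Lambda(ce_j)$ by matrices of bounded rank and bounded norm. This does not affect the limit. On each piece the functions are constant, and (A.6) follows from (A.1).

Set
$$
H_j=\lambda^{-1/2}\Omega^{-1/2}\Lambda(ce_j)\Omega^{-1/2},\qquad z_j=\sqrt n\,\Omega^{-1/2}r_j,\qquad\Delta^n_j=\tfrac12\big(z_j'H_jz_j-\operatorname{tr}H_j\big).
$$
The operator norm of $H_j$ tends to zero, and $\frac12\|H_j\|^2_{HS}\to I_j$. Thus $\Delta^n\to N(0,I)$ in law, where $I=\operatorname{diag}(I_j)$.

For $\theta\in\mathbb R^J$, let $x^\theta=x+\lambda^{-1/2}\sum_j\theta_je_j$. Passing from $x$ to $x^\theta$ adds $\theta_jH_j$ to the covariance of $z_j$, up to an error $O(\lambda^{-1/2})$ in Hilbert–Schmidt norm. Expanding the Gaussian density, the likelihood ratio is
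$$
\exp\big\{\theta'\Delta^n-\tfrac12\theta'I\theta+o_p(1)\big\}. \tag{A.7}
$$
Let $F_{n,j}$ be the conditional distribution function of $\Delta_j^n$ given $x$. It is continuous and depends on $x$ only up to time $j/J$. Put $\beta^n_j=\Phi^{-1}(F_{n,j}(\Delta^n_j))$. These variables have the stated law and measurability, and $\beta_j^n-\Delta_j^n/\sqrt{I_j}\to0$ in probability.

*Step 2: Proof of (a).* By the Cameron–Martin theorem, the law of $x^\theta$ converges to the law of $x$ in total variation. Replacing $x$ by $x^\theta$ increases $\sqrt\lambda V$ by $\theta'k+o(1)$, where $k=(k_j)$. The ratios (A.7) are uniformly integrable, because they and their limit have mean one. With $\Delta=I^{1/2}\beta$, we obtain
$$
E\,F(x,Z,\psi)=E\Big[F(x,Z-\theta'k,\psi)\,e^{\theta'\Delta-\theta'I\theta/2}\Big]
$$
for bounded continuous $F$, and hence for bounded Borel $F$.

Let $f$ be bounded and Borel, and set $G_u=1_{\{Z\ne\infty\}}e^{iuZ}f(\psi)$. The last display yields
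$$
E\big[G_u\,e^{\theta'\Delta}\mid x\big]=E[G_u\mid x]\,e^{iu\theta'k+\theta'I\theta/2}.
$$
Almost surely, this holds for all rational $\theta$. Both sides are entire in $\theta$, so it holds for all complex $\theta$. Taking $\theta=i(t-uI^{-1}k)$ gives
$$
E\big[G_u\,e^{-iuk'I^{-1}\Delta}e^{it'\Delta}\mid x\big]=E[G_u\mid x]\,e^{u^2k'I^{-1}k/2}\,e^{-t'It/2}.
$$
The argument with $1_{\{Z=\infty\}}f(\psi)$ in place of $G_0$ gives the corresponding factorization on $\{Z=\infty\}$. Since $k'I^{-1}\Delta=\sum_jd_j\beta_j$, the pair $(Z',\psi)$ is independent of $\beta$ given $x$. As $\beta$ is independent of $x$, (a) follows.

*Step 3: Proof of (b) and (c).* The law of $(x,\beta^n)$ does not depend on $n$. Approximating $D$ in $L^1$ by bounded continuous functions proves (b). For (c), let $\psi_n\in[0,1]$ be any tests. By (a) and (b), each limit point of the difference between their two expectations is $E[(D-E[D\mid x])\psi]=0$. ∎

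For the finitely many $n$ not covered by the lemma, we let $P_n$ below be the model that is mimicked.

### A.3. Proof of Theorem 3.1

Apply Lemma A.1 with $J=2$ and $\psi_n=L_n\in[0,\infty]$, and fix a convergent subsequence. The limit $\psi$ is finite almost surely. Define
$$
\chi(x,y)=P\big(|d_1y+d_2\beta_2+Z'|\le\psi\mid x\big).
$$
Since $\beta_2$ is an independent standard normal variable,
$$
|\chi(x,y)-\chi(x,y')|\le\frac{d_1}{d_2}|y-y'|,\qquad\lim_{|y|\to\infty}\chi(x,y)=0. \tag{A.8}
$$
For the same reason $P(|Z|=\psi)=0$, so $E\chi(x,\beta_1)=1-\alpha$.

Let $\mathcal G=\sigma(x_t:t\le1/2)$. We claim that $\chi(x,y)$ fails to be $\mathcal G$-measurable for some $y$. Otherwise, $|\chi(x,y)-\chi(x,y')|/d_1$ is $\mathcal G$-measurable and bounded by $|y-y'|/d_2$. Given $\mathcal G$, the process $c$ stays close to any prescribed constant $c^*$ on the support of $e_2$ with positive probability. On that event, $d_2$ is close to $\sqrt{s(c^*)}\int e_2/(\int e_2^2)^{1/2}$. As $s$ is unbounded, so is $d_2$ conditionally on $\mathcal G$. Hence $\chi$ does not depend on $y$, and it vanishes by (A.8). This contradicts $E\chi=1-\alpha$.

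By martingale representation, there is then an integral $G=\int_{1/2}^1u_t\,dW^3_t$, with $u$ adapted to $x$, such that $E[\chi(x,y)G]\ne0$ for some $y$. By truncation, stopping and scaling, we may assume that $|u|\le\eta/(2\gamma)$ and that the running integral satisfies $|G_t|\le1/2$.

The function $y\mapsto E[\chi(x,y)G]$ is continuous, vanishes at infinity and is not identically zero. It is therefore not constant. So there is a Borel function $f$ with
$$
|f|\le1,\qquad Ef(\beta_1)=0,\qquad E[\chi(x,\beta_1)f(\beta_1)G]<0 .
$$
Set $P_n=(1+f(\beta^n_1)G)\cdot P^0$. By Girsanov's theorem, the only change to the model is the volatility drift
$$
\tilde a_t=1_{\{t>1/2\}}\frac{\gamma f(\beta_1^n)u_t}{1+f(\beta_1^n)G_t},
$$
which is bounded by $\eta$. The density has conditional mean one given $x$, so $P_n$ mimics $P^0$ by Lemma A.1(c). Along the subsequence, Lemma A.1(b) gives
$$
P_n(V\in C_n)\to1-\alpha+E[\chi(x,\beta_1)f(\beta_1)G]<1-\alpha. \qquad∎
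$$

### A.4. Proof of Theorem 3.2

We first prove (i)–(iii), which imply that the maximum is at most $\Gamma(w)$.

*Step 1: Tracking a scenario.* By right-continuity, we can choose a scenario $(x^*,B^*)$, with associated $M^*$ and $\mathcal Q^*$, and a number $\delta>0$ such that
$$
E\,\mathcal Q^*\big(x^*,w(x^*)+3\delta\big)\le\Gamma(w)+\varepsilon/2 .
$$
For an integer $J\ge2$, set $z_j=x^*_{j/J}$ and $\beta_j=\sqrt J(B^*_{j/J}-B^*_{(j-1)/J})$. Let $W^3$ be an independent Brownian motion, and solve
$$
dx_t=J\tanh(z_{j-1}-x_t)\,dt+\gamma\,dW^3_t\quad\text{on }\big[(j-1)/J,\,j/J\big),\qquad x_0=z_0. \tag{A.9}
$$
Then $\sup|x-x^*|\to0$ almost surely as $J\to\infty$. To see this, fix $\eta>0$ and a smooth path $y$ within $\eta$ of $x^*-\gamma W^3$, with $y_0=z_0$. For large $J$, the step function with values $z_{j-1}$ is within $\eta$ of $x^*$, and $J\tanh\eta>\sup|y'|$. The absolutely continuous function $x-\gamma W^3-y$ starts at zero and moves toward zero whenever its modulus is at least $3\eta$. Hence $|x-x^*|\le4\eta$.

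Choose $e_j$ equal to one on all but a fraction $1/J$ of its interval, and compute $d_j$ from $x$. Then $M^J=\sum_jd_j\beta_j$ is the stochastic integral of the step process $\sqrt Jd_j$ with respect to $B^*$. This process is predictable once the path $W^3$ is added to $\mathcal F_0$, and it converges uniformly to $\sqrt{s(e^{x^*})}$ almost surely. Thus $M^J\to M^*$ in probability. We fix $J$ so large that
$$
P\big(|M^J-M^*|>\delta\big)+P\big(w(x)>w(x^*)+\delta\big)\le\varepsilon/2. \tag{A.10}
$$

*Step 2: The models.* Each $\beta_j$ is independent of the past. By successive conditioning, the joint law of $(z,\beta)$ is therefore reproduced by
$$
z_j=f_j(\beta_1,\dots,\beta_j,\upsilon_0,\dots,\upsilon_j),
$$
where the $f_j$ are Borel, $f_0$ is bounded, and the $\upsilon_j$ are i.i.d. uniform and independent of $\beta$.

Let $P^0$ be the reference model with $\mathcal F_0$-measurable $\upsilon$ and $x_0=f_0(\upsilon_0)$. Let $\tilde a$ be the drift in (A.9), and set
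$$
\tilde D(x,\beta,\upsilon)=\exp\Big\{\gamma^{-2}\int_0^1\tilde a\,dx-\tfrac12\gamma^{-2}\int_0^1\tilde a^2\,dt\Big\}.
$$
Itô's formula for $\log\cosh$ expresses the stochastic integral pathwise, so $\tilde D$ is a fixed Borel function. Let $\beta^\circ$ be a further independent, $\mathcal F_0$-measurable standard normal vector. With $\beta^n$ from Lemma A.1, define
$$
P_n=\tilde D(x,\beta^n,\upsilon)\cdot P^0,\qquad P^\circ=\tilde D(x,\beta^\circ,\upsilon)\cdot P^0 .
$$
Both drifts are adapted and bounded by $J$. By Girsanov's theorem, these models belong to one class $\mathcal P(A)$. The density of $P^\circ$ does not involve $(W^1,W^2)$, which proves (i).

Under $P^0$, the vector $\upsilon$ is independent of $\beta^n$ and the data, given $x$. Hence Lemma A.1 applies with $D(x,\beta)=E[\tilde D\mid x,\beta]$. The path $x$ has density $E[D\mid x]$ under both $P_n$ and $P^\circ$, and part (c) proves (ii).

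*Step 3: The coverage bound.* Suppose that $C_n$ has profile $w$ under $P^\circ$. The same is true under the equivalent measure $P^0$. The density of $P_n$ has a law that does not depend on $n$, so $P_n(L_n>w(x)+\delta)\to0$.

Take a subsequence that attains the upper limit in (iii) and along which the convergence in Lemma A.1 holds. By the portmanteau theorem,
$$
\limsup_nP_n(V\in C_n)\le P\big(|M^J+Z'|\le w(x)+\delta\big),
$$
where the right side refers to the reweighted limit. Under that law, $(x,\beta)$ is distributed as in Step 1, and $Z'$ is independent of $\beta$ given $x$.

We can thus realize $Z'$ on the space of Step 1, as a function of $x$ and an independent uniform variable. It is then a function of $x^*$ and of variables independent of $(x^*,M^*)$. By (A.10), the last probability is at most
$$
E\,\mathcal Q^*\big(x^*,w(x^*)+3\delta\big)+\varepsilon/2\le\Gamma(w)+\varepsilon .
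$$
This proves (iii). Note that the length restriction was used only under $P^0$.

*Step 4: Attainment.* Fix an integer $A$, and put $\delta=1/A$. Let $\varphi:\mathbb R\to[0,1]$ be continuous, equal to one on $(-\infty,\delta]$ and to zero on $[2\delta,\infty)$. For $P\in\mathcal K_A$ and a function $f$ on $C[0,1]$, set
$$
\Pi(f,P)=E_P\,\varphi\big(|M_1-f(x)|-w(x)\big).
$$
Selecting nearly optimal rational centers shows that the supremum of $\Pi(f,P)$ over Borel $f$ is at least $E_P\mathcal Q(x,w(x))\ge\Gamma(w)$. Every Borel $f$ is a limit in probability of bounded continuous functions, so the supremum over the latter is the same.

For bounded continuous $f$, the map $\Pi(f,\cdot)$ is continuous and affine on the compact convex set $\mathcal K_A$. The minimax theorem of Fan (1953) allows us to exchange minimum and supremum for a payoff that is affine in both arguments and continuous on a compact one. We apply it to finite mixtures of functions $f$. It yields bounded continuous $f_1,\dots,f_l$ and probabilities $p_1,\dots,p_l$ such that
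$$
\sum_ip_i\,\Pi(f_i,P)\ge\Gamma(w)-\delta\qquad\text{for all }P\in\mathcal K_A .
$$
Draw an index $i$ with probability $p_i$, and let $C_n^{(A)}$ be the interval with
$$
T_n=\hat V_n-f_i(\hat x)/\sqrt\lambda,\qquad L_n=w(\hat x)+2\delta .
$$
Its coverage is at least $\sum_ip_iE\,\varphi\big(|\sqrt\lambda(\hat V_n-V)-f_i(\hat x)|-w(\hat x)\big)$. By Section A.1, all limit points along sequences in $\mathcal P(A)$ come from $\mathcal K_A$. Hence there is an $n_A$ such that
$$
\inf_{P\in\mathcal P(A)}P\big(V\in C_n^{(A)}\big)\ge\Gamma(w)-2/A\qquad\text{for }n\ge n_A .
$$
Take $n_A$ strictly increasing, and use $C_n^{(A)}$ for $n_A\le n<n_{A+1}$. The classes are nested, so this interval has uniform coverage at least $\Gamma(w)$. It has profile $w$ in every model by Proposition 2.1. ∎

### A.5. Proof of Theorem 3.3

**Proof of (i).** Denote the expectation on the right side by $\Gamma_\tau$. In any scenario, the Dambis–Dubins–Schwarz theorem gives $M=B_\Sigma$ for a Brownian motion $B$, where $\Sigma$ is a stopping time of the time-changed filtration. Conditioning on $x$ instead of $\Sigma$ cannot decrease the expected concentration. Hence $\Gamma(w)\ge\inf_\tau\Gamma_\tau$.

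For the converse, note that $\Gamma_{\tau\wedge T}\le\Gamma_\tau+P(\tau\ge T)$. We may therefore assume that $\tau\le T$. Choose $x^+$ with $s(e^{x^+})=2T$, a second level $x^-$, and $\eta\le1/4$. Let $x_0$ be independent of $(B,\tau)$, with any bounded law.

We construct a scenario as follows. Its Brownian motion is an independent one on $[0,\eta]$, and its increment over $[\eta,\eta+t]$ is $B_{2Tt}/\sqrt{2T}$. The path $x$ moves linearly from $x_0$ to $x^+$ on $[0,\eta]$ and stays there until time $\eta+\tau/(2T)$. It then moves linearly to $x^-$ within time $\eta$ and remains there.

The constant stretch at $x^+$ contributes exactly $B_\tau$ to $M$ and $\tau$ to $\Sigma$. Since $x$ is a function of $(x_0,\tau)$, for any $\delta>0$,
$$
E\,\mathcal Q\big(x,b(\Sigma)\big)\le E\Big[\sup_uP\big(|B_\tau-u|\le b(\tau)+2\delta\mid\tau\big)\Big]+P\big(|M-B_\tau|>\delta\big)+P\big(b(\Sigma)>b(\tau)+\delta\big).
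$$
The last two terms become arbitrarily small if we first take $s(e^{x^-})$ small and then $\eta$ small. Letting $\delta\downarrow0$ gives $\Gamma(w)\le\Gamma_\tau$.

The law of $x_0$ was arbitrary here, and $\gamma$ is arbitrary in Section A.4. The last remark in Step 3 of that section thus proves the statement about one reference model.

**Proof of (ii).** Taking $u=0$ gives $\Gamma_\tau\ge1-\alpha(b)$ for every $\tau$. For the other bound, let $\eta\in(0,1)$ and
$$
\tau=\inf\{t\ge\eta:|B_t|\ge b(t)+\eta\}\wedge\eta^{-1},\qquad E_\eta=\{|B_\tau|\ge b(\tau)+\eta\}.
$$
Given $\tau$, the law of $B_\tau$ is symmetric. On $E_\eta$, no interval of half-length $b(\tau)$ contains both $B_\tau$ and $-B_\tau$. Hence $\Gamma_\tau\le1-P(E_\eta)/2$. Finally, $P(E_\eta)\to\alpha(b)$ as $\eta\downarrow0$.

**Proof of (iii).** Fix $H>0$, an integer $J$ and $\vartheta>1$. Put $Z_j=\vartheta^{-j/2}B_{\vartheta^j}$, and let $\phi$ be the standard normal density. At time $\vartheta^j$, $1\le j<J$, stop with probability $1_{\{|Z_j|\le H\}}\phi(H)/\phi(Z_j)$. Stop at time $\vartheta^J$ at the latest. Then
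$$
\Gamma_\tau=\sum_j\sup_uP\big(\tau=\vartheta^j,\ |Z_j-u|\le\kappa\big).
$$
As $\vartheta\to\infty$, the law of $(Z_1,\dots,Z_J)$ converges in total variation to that of independent standard normal variables. In the independent case, $Z_j$ is uniform on $[-H,H]$ given that we stop at step $j<J$. Therefore
$$
\Gamma(w)\le\kappa/H+\{1-2H\phi(H)\}^{J-1}.
$$
Let $J\to\infty$ and then $H\to\infty$.

**Proof of (iv).** Take any sequence in $\mathcal P(A)$. By Proposition 2.1 and the portmanteau theorem, every limit point of the coverage is at least $P(|M|<b(\Sigma))$ for some scenario. Since $M=B_\Sigma$, the claim follows. ∎

### A.6. Proof of Theorem 3.4

Put $\theta=u\sqrt n$ and $y^i_t=X_{\tau_i\wedge t}-X_{\tau_{i-1}\wedge t}$. Note that $u^2\tilde\Sigma/2=\theta^2\sum_i(\Delta_iX)^4/3$.

Let $\theta\ge0$. By Itô's formula,
$$
e^{-\theta\langle X\rangle_t}\prod_i\cosh\big(\sqrt{2\theta}\,y_t^i\big)
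$$
is a positive local martingale starting at one, so its mean is at most one. The inequality $\log\cosh z\ge z^2/2-z^4/12$, valid for all real $z$, gives (3.2).

Let $\theta<0$, and set $f(y)=\theta y^2-(1+\delta)\theta^2y^4/3$. Consider
$$
N_t=\exp\Big\{\sum_if(y_t^i)-\theta\langle X\rangle_t\Big\}.
$$
On the $i$th sampling interval, with $y=y^i_t$, its finite variation part is $N_t\,d\langle X\rangle_t$ multiplied by
$$
\tfrac12\big\{f''(y)+f'(y)^2\big\}-\theta=2\theta^2y^2\Big[\Big(1+\tfrac23(1+\delta)|\theta|y^2\Big)^2-(1+\delta)\Big].
$$
If $|\theta|y^2\le\delta/4$, the bracket is at most $(1+\delta/3)^2-(1+\delta)\le0$. Hence $N$, stopped when $|\theta|y^2$ first exceeds $\delta/4$, is a positive supermartingale. It follows that $E[N_11_{\{4|\theta|\varrho^2\le\delta\}}]\le1$.

Integrating both cases against $\phi_q$ gives $E\,\mathcal E(\sqrt n(RV-IV))\le1$. The coverage bound follows from Markov's inequality. The set is an interval because $\mathcal E$ is convex. ∎
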